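\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bc}{\circledast}

\begin{document}
\title{Extended Complex Yang-Mills Instanton Sheaves with Arbitrary Topological Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai, Lee and Tsai found ``extended'' $SU(2)$ complex YM instantons of topological charge two, defined by $\det=|y_{11}-y_{22}|_c^2=0$. In this paper we first classify, for every charge $k\geq2$, the solutions for which this condition holds in every basis of the ADHM data. They form exactly three irreducible families, contain no bundles, and realize every value rank$\,\beta=0,1,\dots,k-1$. We then decide which families lie on the boundary of the moduli space of instanton bundles. The first does for all $k$, the second if and only if $k\leq7$, and the third if and only if $k\leq9$. For $k\geq10$ the third family gives a new irreducible component of the space of complex ADHM data. Its field strength is obtained in closed form, and it contains a $k(k+5)/2$-parameter family of gauge inequivalent self-dual fields. The number of components of the space of ADHM data is shown to be unbounded in $k$.
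\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The biquaternion version \cite{Ann} of the ADHM construction \cite{ADHM,CSW} produces $SU(2)$ complex Yang-Mills (YM) instantons with properties that real instantons do not have. The gauge field can be singular on $S^4$. Moreover, the matrix $\beta$ of the monad can drop rank at some points of $CP^3$, so that the vector bundle is replaced by a sheaf \cite{FJ}. Examples of such instanton sheaves were found for topological charge $k=2$ in \cite{Ann2} and for $k=3,4$ in \cite{Ann3}, and their singularities were studied in \cite{Ann4}.

In \cite{LLT}, Lai, Lee and Tsai proved that for $k=2$ a point with rank$\,\beta=0$ forces $\det=|y_{11}-y_{22}|_c^2$ to vanish. They called solutions with $\det=0$ \emph{extended}, and constructed examples with rank$\,\beta=0,1$ and $2$. They described these as limiting solutions on the boundary of the moduli space, which add no moduli. They expected extended solutions to exist for general $k$, and left their construction open.

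In this paper we solve the problem for all $k\geq2$. The condition $|y_{ii}-y_{jj}|_c^2=0$ depends on the basis in which the ADHM matrix $y$ is written. We call a solution \emph{strongly extended} if the condition holds for all $i,j$ in every orthonormal basis. All the sheaf examples of \cite{LLT} are of this kind, and so is every solution with a point of rank$\,\beta=0$. Our main result is that \emph{the strongly extended solutions form exactly three irreducible families, none of which contains a bundle, with the following properties}:
\begin{equation}
\begin{array}{l|c|c}
\text{family} & \text{complex moduli} & \text{all members are limits of bundles}\\ \hline
\text{cone family }\cC_k & 4k+5 & \text{for every }k\\
\text{null family }\cN_k & \tfrac12k(k+7)+4 & \text{if and only if }k\leq7\\
\text{'t Hooft family }\cH_k & \tfrac12k(k+5)+6 & \text{if and only if }k\leq9
\end{array}\label{table}
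\end{equation}
In the same counting the bundles have $8k$ moduli. Thus the boundary picture of \cite{LLT} is correct up to charge seven and fails for every higher charge. We also show that each value rank$\,\beta=0,\dots,k-1$ is attained on the boundary by a strongly extended solution with a single sheaf point.

The closest earlier work is on the mathematical side. The complex ADHM equations with symmetric matrices are the equations of Barth's slice \cite{Barth}, and the case of commuting pencils ($\lambda=0$) was studied by Tyurin \cite{Tyurin}. Markushevich and Tikhomirov \cite{MT} treated these equations as a linear system in half of the variables. They checked by computer that the bundles dominate the other half for $4\leq k\leq7$, and they pointed out a second irreducible component for $k\geq8$. That component is our $\cN_k$, so the threshold in the second row of Eq.~(\ref{table}) is essentially theirs. We give a proof of it by hand, because it is needed for the third row. The boundary components found in \cite{Perrin,JMT,JMaT} belong to a different compactification, by torsion free sheaves that are singular along curves.

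The classification, the first and third rows of Eq.~(\ref{table}) and the result on ranks appear to be new. We also go beyond the two components described in \cite{MT}. For $k\geq10$ we find a third component, which contains $\cH_k$, and we show that the number of components tends to infinity with $k$. The gauge fields of $\cN_k$ turn out to be abelian with zero action density. Those of $\cH_k$ have nonzero action density, and they depend on more than $8k-3$ parameters once $k\geq11$.

The paper is arranged as follows. Section II reviews the ADHM equations and the facts that we quote. In section III we classify the strongly extended solutions and show that none of them is a bundle. In section IV we construct solutions with every value of rank$\,\beta$ and calculate field strengths. Section V deals with the boundary of the moduli space and the new components. Section VI is the conclusion.

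\section{Review of complex YM $k$-instantons}

Throughout the paper $k\geq2$, dimensions are complex, and ``general'' means belonging to a nonempty Zariski open subset.

\subsection{The complex ADHM equations and the monad construction}

We represent biquaternions by $2\times2$ complex matrices, with $e_0=1$ and $e_j=-i\sigma_j$. The biconjugate $q^\bc$ is then the adjugate matrix, and $|q|_c^2=\det q$. The ADHM data consist of a biquaternion row $\lambda$ of length $k$ and a symmetric $k\times k$ biquaternion matrix $y$. One requires
\begin{equation}
\Delta^\bc\Delta=f^{-1},\qquad \Delta(x)=\begin{pmatrix}\lambda\\ x+y\end{pmatrix},
\end{equation}
to be a matrix of complex numbers. After the rearrangement of \cite{Ann2},
\begin{equation}
y=\begin{pmatrix}B_{11}&B_{21}\\ B_{12}&B_{22}\end{pmatrix},\qquad
\lambda=\begin{pmatrix}a_1^T&a_2^T\\ b_1^T&b_2^T\end{pmatrix},
\end{equation}
where the $B_{lm}$ are complex symmetric $k\times k$ matrices and $a_m,b_m\in\mathbb C^k$. We introduce the pencils
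\begin{equation}
P=zB_{11}+wB_{21},\quad R=zB_{12}+wB_{22},\quad a=za_1+wa_2,\quad b=zb_1+wb_2 .
\end{equation}
The three complex ADHM equations are the coefficients of $z^2,zw,w^2$ in
\begin{equation}
[P,R]+a\wedge b=0,\qquad a\wedge b\equiv ab^T-ba^T.\label{adhm}
\end{equation}
We denote the variety of solutions $(P,R,a,b)$ by $Z_k$.

Let $[\xi:\eta:z:w]$ be coordinates on $CP^3$. The monad is
\begin{equation}
\alpha=\begin{pmatrix}P+\xi\\ R+\eta\\ a^T\\ b^T\end{pmatrix},\qquad
\beta=\begin{pmatrix}-R-\eta&\ P+\xi&\ -b&\ a\end{pmatrix}.
\end{equation}
Since $P$ and $R$ are symmetric, $k-\text{rank}\,\beta$ is the dimension of the space of vectors $u$ with
\begin{equation}
(P+\xi)u=0,\quad (R+\eta)u=0,\quad a^Tu=0,\quad b^Tu=0.\label{sheaf}
\end{equation}
A point with rank$\,\beta<k$ is a \emph{sheaf point}. No sheaf point has $z=w=0$. The solutions without sheaf points are the \emph{bundles}, and they form an open subset $U_k\subset Z_k$.

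The following operations preserve $Z_k$ and $U_k$: changes of orthonormal basis by $O(k)=O(k,\mathbb C)$; linear changes of $(z,w)$; the action of $SL(2,\mathbb C)$ on the pair $(P,R)$; its separate action on the pair $(a,b)$; and translations, which add multiples of the unit matrix to the $B_{lm}$. We refer to them as the symmetries.

\subsection{The moduli space and its boundary}

Eq.~(\ref{adhm}) imposes $3\binom k2$ conditions on $2k(k+3)$ variables. Hence every component of $Z_k$ has dimension at least
\begin{equation}
D_k=8k+\binom k2=\frac{k(k+15)}2 .
\end{equation}
By the number of moduli of an $O(k)$ invariant family we mean its dimension minus $\binom k2=\dim O(k)$. In all the families below, the general member has a finite stabilizer in $O(k)$.

We quote two results. The first concerns bundles. The quotient of $U_k$ by $O(k)\times SL(2,\mathbb C)$ is an open subset of the moduli space of mathematical instanton bundles of charge $k$, and the stabilizers are finite \cite{Barth}. That moduli space is irreducible of dimension $8k-3$ \cite{T1,T2} (see also \cite{JV}). Therefore
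\begin{equation}
\text{every component of }U_k\text{ has dimension }D_k.\label{tik}
\end{equation}
The \emph{boundary} is $\overline U_k\setminus U_k$, and its dimension is less than $D_k$. The Zariski closure $\overline U_k$ is also the closure in the usual topology, so its points are precisely the limits of bundles.

The second result is that the variety of commuting pairs $(B,B')$ of complex symmetric matrices is irreducible \cite{BPV,Pan}. We need the following consequence. For any antisymmetric $M$,
\begin{equation}
\dim\{(B,B'):[B,B']=M\}=2k+\binom k2,\label{fibre}
\end{equation}
and the pairs in which $B$ has distinct eigenvalues are dense in this set.

To see this, note that a symmetric $B$ with distinct eigenvalues is diagonalized by $O(k)$. The map $B'\mapsto[B,B']$ is then onto the antisymmetric matrices, with a $k$-dimensional kernel. So these pairs form a set of the stated dimension. The remaining pairs form a set of smaller dimension when $M=0$, by irreducibility. The same holds for any $M$, because the points at infinity of that set satisfy the equations with $M=0$. Finally, every component has dimension at least $2k+\binom k2$ by counting equations.

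\subsection{The spectral curve}

We recall some standard facts about symmetric determinants \cite{Barth77}. For general $P$, the plane curve
\begin{equation}
C=\{[\xi:z:w]:\det(P+\xi)=0\}
\end{equation}
is smooth, of degree $k$ and genus $\binom{k-1}2$. In that case $P+\xi$ has a one-dimensional kernel at each point of $C$, and the dual of this kernel is a line bundle $L$ with
\begin{equation}
0\to\cO_{CP^2}(-1)^k\xrightarrow{\;P+\xi\;}\cO_{CP^2}^k\to L\to0 .
\end{equation}
Pairing with the kernel turns a vector $s$ into a section $\hat s$ of $L$, and a pencil of vectors $a$ into a section $\hat a$ of $L(1)$. The exact sequence shows that each section of $L$ or $L(1)$ arises exactly once in this way, and that
\begin{equation}
\xi\hat s=-\widehat{Ps},\qquad \deg L=\binom k2,\qquad \deg L(1)=\binom{k+1}2 .\label{L}
\end{equation}
Both line bundles are generated by their sections, so a general section has simple zeros. Eq.~(\ref{sheaf}) gives the following criterion:
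\begin{equation}
\text{a solution is a bundle if }\hat a\text{ and }\hat b\text{ have no common zero on }C.\label{crit}
\end{equation}

A pencil $R$ that commutes with $P$ acts on the kernel by a section of $\cO_C(1)$, that is, by a linear form in $\xi,z,w$. Since $P(z,w)$ has distinct eigenvalues for general $(z,w)$, we get
\begin{equation}
[P,R]=0\iff R=cP+\ell(z,w),\label{comm}
\end{equation}
with $c$ a constant and $\ell$ a linear form. For the same reason, a constant matrix that commutes with $P$ is a scalar.

\section{Non-existence of YM $k$-instanton bundles with $\det=0$ in every basis}

For $i\neq j$ we define
\begin{equation}
{\det}_{ij}=|y_{ii}-y_{jj}|_c^2 .
\end{equation}
These numbers are not $O(k)$ invariant. For instance, when $k=2$ a rotation by $\pi/4$ replaces $y_{11}-y_{22}$ by $\pm2y_{12}$. The bundle example of \cite{LLT} has an invertible $y_{12}$, so it is equivalent to a solution with $\det\neq0$. In this section we find all the solutions for which $\det_{ij}=0$ cannot be removed in this way.

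For a traceless symmetric matrix $S$, put
\begin{equation}
y(S)=\sum_{i,j}S_{ij}y_{ij},\qquad Q(S)=\det y(S).
\end{equation}
Let $E_{ij}$ be the matrix units. If all $\det_{ij}$ vanish in one basis, the quadratic form $Q$ vanishes on the matrices $E_{ii}-E_{kk}$ and on their differences. By polarization it vanishes on all traceless diagonal $S$. If this holds in every orthonormal basis, then $Q\equiv0$, because the matrices diagonalized by $O(k)$ are dense. The converse is clear.

A solution is therefore strongly extended if and only if the $y(S)$ form a linear space of singular $2\times2$ matrices. The quadric $\det=0$ has two rulings, so the matrices in such a space have a common right null vector or a common left null vector. We treat the two cases in turn.

(1) Suppose there is a common right null vector $(z_0,w_0)$. This means that $P(z_0,w_0)$ and $R(z_0,w_0)$ are scalar matrices. We call the set of these solutions the \emph{cone family} $\cC_k$. The sheaf examples of \cite{LLT} belong to it, with $(z_0,w_0)=(1,1)$.

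By the symmetries we may take $(z_0,w_0)=(1,0)$, $P=wB$ and $R=wB'$. The $z^2$ term of Eq.~(\ref{adhm}) is $a_1\wedge b_1=0$, so we may also take $b_1=0$. What remains is
\begin{equation}
(P,R,a,b)=(wB,\,wB',\,za_1+wa_2,\,wb_2),\qquad a_1\wedge b_2=0,\quad [B,B']+a_2\wedge b_2=0.\label{cone}
\end{equation}
The triples $(a_1,a_2,b_2)$ with $a_1\wedge b_2=0$ form an irreducible variety of dimension $2k+1$. Given such a triple and any $B$ with distinct eigenvalues, $B'$ runs over an affine space of dimension $k$. By section II.B these solutions are dense, so $\cC_k$ is irreducible.

There are $2k+1$ moduli from the vectors and $2k$ from Eq.~(\ref{fibre}). There are four more from $[z_0:w_0]$, the two scalars and the ratio of $b_1$ to $a_1$. The total is $4k+5$.

At the point $[0:0:1:0]$, the only column of $\beta$ that can be nonzero is $a_1$. Hence rank$\,\beta\leq1$ there, and $\cC_k$ contains no bundle.

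(2) Suppose there is a common left null vector. Then some nonzero constant combination of $P$ and $R$ is a scalar pencil. This involves three parameters, and the symmetries bring it to $R=0$. Now $P$ is \emph{arbitrary}, and Eq.~(\ref{adhm}) reduces to $a\wedge b=0$.

If $a_1$ and $a_2$ are independent, then $a$ has no zero on $CP^1$. So $b/a$ is a holomorphic function on $CP^1$, hence a constant. If $a=\ell_1s$ with a nonzero linear form $\ell_1$ and a nonzero vector $s$, then $b=\ell_2s$. If $a=0$, the pencils $a,b$ are trivially dependent. Up to symmetries we obtain two irreducible families,
\begin{align}
\cN_k:&\quad (P,R,a,b)=(P,\,0,\,a,\,0),\label{null}\\
\cH_k:&\quad (P,R,a,b)=(P,\,0,\,\ell_1s,\,\ell_2s).\label{hooft}
\end{align}
The pair $(a,b)$ has $2k+1$ parameters in the first case and $k+3$ in the second. Adding $k(k+1)+3$ for the pair $(P,R)$, we get
\begin{equation}
\dim\cN_k=k^2+3k+4,\qquad \dim\cH_k=k^2+2k+6.\label{dims}
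\end{equation}
These give the numbers of moduli in Eq.~(\ref{table}).

We now look for sheaf points in the plane $\eta=0$. For $\cN_k$, Eq.~(\ref{sheaf}) consists of $k+1$ bilinear equations on $CP^2\times CP^{k-1}$. For $\cH_k$ we take $u$ orthogonal to $s$, which leaves $k$ bilinear equations on $CP^2\times CP^{k-2}$. In each case the number of equations equals the dimension, so a solution exists. For a general member the sheaf points are the zeros of $\hat a$ or of $\hat s$. By Eq.~(\ref{L}) there are $\binom{k+1}2$ and $\binom k2$ of them respectively.

The three families are closed, and none contains another. Indeed, a general member of $\cC_k$ has $[P,R]\neq0$, and a general pencil $P$ contains no scalar matrix. The general pair $(a,b)$ of Eq.~(\ref{null}) is not of the form in Eq.~(\ref{hooft}), nor conversely.

We conclude that \emph{the strongly extended solutions have exactly three irreducible components $\cC_k$, $\cN_k$ and $\cH_k$, and every one of these solutions has a sheaf point}. In particular, none of them is a real instanton.

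\section{Extended YM $k$-instanton solutions with arbitrary rank$\,\beta$}

In this section we fix a symmetric matrix $E$ with $E^k=0$ and $E^{k-1}\neq0$. It exists because every complex matrix is similar to a symmetric one. We also fix a vector $s$ with $E^{k-1}s\neq0$. The vectors $s,Es,\dots,E^{k-1}s$ form a basis, and $E^{k-1}s$ spans $\ker E$. This last vector is orthogonal to $E^js$ for all $j\geq1$, so
\begin{equation}
s^TE^{k-1}s\neq0.\label{cyc}
\end{equation}

We will also use the familiar diagonal bundles. Let $y$ be diagonal with all $y_{ii}-y_{jj}$ invertible, and let $(a,b)=(zs',ws')$ with all components of $s'$ nonzero. The first two equations in Eq.~(\ref{sheaf}) force $u$ to be a multiple of a basis vector. The last two then force $u=0$.

\subsection{Sheaf case with rank$\,\beta=0$}

We have $\beta=0$ at some point if and only if, for some $(z_0,w_0)\neq0$, the matrices $P,R$ are scalar and $a=b=0$ there. Up to symmetries, these are the solutions in Eq.~(\ref{cone}) with $a_1=0$. The argument used for $\cC_k$ shows that they form an irreducible family with $4k+3$ moduli.

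Hence \emph{for every $k$, rank$\,\beta=0$ implies $\det_{ij}=0$ for all $i,j$ in every basis}. For $k=2$ this recovers the non-existence result of \cite{LLT}, and $4k+3=11$ agrees with the number of parameters found there.

An explicit example is
\begin{equation}
(P,R,a,b)=(wE,\,0,\,ws,\,0).
\end{equation}
By Eq.~(\ref{cyc}), its only sheaf point is $[0:0:1:0]$, where $\beta=0$. It lies on the boundary by section V.A.

\subsection{Sheaf cases with $1\leq\,$rank$\,\beta\leq k-1$}

Let $1\leq r\leq k-1$, and consider the following member of $\cH_k$:
\begin{equation}
(P,R,a,b)=(zE^{k-r+1}+wE,\;0,\;zs,\;ws).\label{rankr}
\end{equation}
Since $P$ is nilpotent, a sheaf point must have $\xi=\eta=0$. For $w\neq0$ we have $\ker P=\ker E$, which contains no nonzero vector orthogonal to $s$. For $w=0$ the kernel has dimension $k-r+1$. By Eq.~(\ref{cyc}), the condition $s^Tu=0$ lowers this to $k-r$. So there is exactly one sheaf point, $[0:0:1:0]$, and rank$\,\beta=r$ there.

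Now let $E'$ be a general symmetric matrix near $E$. It has distinct eigenvalues, and none of its eigenvectors is orthogonal to $s$. For $\varepsilon\neq0$ the data
\begin{equation}
(zE'^{\,k-r+1}+wE',\;\varepsilon zE',\;zs,\;ws)
\end{equation}
give a diagonal bundle in the eigenbasis of $E'$. They tend to Eq.~(\ref{rankr}) as $E'\to E$ and $\varepsilon\to0$.

We conclude that \emph{for every $k\geq2$ and every $0\leq r\leq k-1$, there is a strongly extended solution on the boundary with exactly one sheaf point, at which rank$\,\beta=r$}.

\subsection{Bundle case with rank$\,\beta=k$}

By section III, a bundle can have all $\det_{ij}=0$ only in special bases. Such bundles exist for every $k$. The case $k=2$ is in \cite{LLT}, so let $k\geq3$.

Let $T$ be a real symmetric tridiagonal matrix with zero diagonal and general off-diagonal entries $t_1,\dots,t_{k-1}$. Let $n\neq0$ be a biquaternion with $|n|_c^2=0$. We take
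\begin{equation}
y=Te_0+\varepsilon T^2n,\qquad\lambda=(1,0,\dots,0).
\end{equation}
This solves Eq.~(\ref{adhm}), since $[P,R]=0$ and $a\wedge b=0$. The eigenvalues of $T$ are distinct, and its eigenvectors have nonzero first components. So we have a diagonal bundle at $\varepsilon=0$, and hence a bundle for small $\varepsilon$. With $t_0=t_k=0$, the diagonal entries are $y_{ii}=\varepsilon(t_{i-1}^2+t_i^2)n$. For $\varepsilon\neq0$ they are pairwise different, and all $\det_{ij}$ vanish.

\subsection{The field strength}

For both $\cN_k$ and $\cH_k$ the field strength can be calculated for all $k$. We put $X=x+y$ and
\begin{equation}
\rho=x_\mu x_\mu,\qquad\zeta_1=x_0+ix_3,\qquad\zeta_2=-x_2+ix_1 .
\end{equation}
For $R=0$, multiplying the $2\times2$ block matrices gives
\begin{equation}
X^\bc X=\rho+P(\zeta_1,\zeta_2)\equiv G^{-1},
\end{equation}
which is a symmetric matrix of complex numbers. The conditions $\Delta^\bc v=0$ and $v^\bc v=1$ are solved by
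\begin{equation}
v=\phi^{-1/2}\begin{pmatrix}1\\-XG\lambda^\bc\end{pmatrix},\qquad\phi=1+\lambda G\lambda^\bc .
\end{equation}
Here $\phi$ is a complex number because $G$ is symmetric. The ADHM formula for the curvature of $A_\mu=v^\bc\partial_\mu v$ becomes
\begin{equation}
F_{\mu\nu}=\phi^{-1}\,\lambda GX^\bc\,(e_\mu e_\nu^\dagger-e_\nu e_\mu^\dagger)\,f\,XG\lambda^\bc,\qquad f=(G^{-1}+\lambda^\bc\lambda)^{-1}.\label{F}
\end{equation}
Like the fields in \cite{LLT}, these fields may be singular where $\det f^{-1}=0$.

(1) For $\cN_k$, each $\lambda_i$ has zero second row, and each $\lambda_i^\bc$ has zero first column. Hence $\lambda^\bc\lambda=0$, $\phi=1$ and $f=G$. For $k=2$ and diagonal $y$, Eq.~(\ref{F}) is the two-term formula of \cite{LLT}. Only the upper right entry of $F_{\mu\nu}$ can be nonzero, so the field is abelian and has zero action density.

(2) For a general member of $\cH_k$ we may take $(\ell_1,\ell_2)=(z,w)$, which means $\lambda=s^Te_0$. We write $X=X_\nu e_\nu$, so that $\partial_\nu G=-2GX_\nu G$. Then
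\begin{equation}
A_\mu=\frac14(e_\mu^\dagger e_\nu-e_\nu^\dagger e_\mu)\,\partial_\nu\ln\phi,\qquad
\phi=1+s^T\big(\rho+P(\zeta_1,\zeta_2)\big)^{-1}s.\label{phi}
\end{equation}
This is the ansatz of 't Hooft and Corrigan-Fairlie \cite{CF}, with the sum over centers replaced by the resolvent of a pencil.

We now show that the parameters in Eq.~(\ref{phi}) are parameters of the gauge field itself. Let $\cE$ be the Euler operator in the algebraically independent variables $\rho,\zeta_1,\zeta_2$. For a function $h$ of these variables, the chain rule gives
\begin{equation}
\Box h=4(\cE+2)\,\partial_\rho h,\qquad\partial_\mu h\,\partial_\mu h=4\,(\partial_\rho h)\,\cE h .
\end{equation}
So every function that is homogeneous of degree $-1$ is harmonic, and $\Box\phi=0$. For harmonic $\phi$, the density $\mathrm{tr}F_{\mu\nu}F_{\mu\nu}$ is a fixed nonzero multiple of $\Box\Box\ln\phi$ \cite{JNR}.

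Assume that $C$ is smooth and $s\neq0$, and write
\begin{equation}
\phi=\frac{\Phi+\Psi}{\Phi},\qquad\Phi=\det(\rho+P),\qquad\Psi=s^T\mathrm{adj}(\rho+P)\,s .
\end{equation}
The function $\Box\ln\Phi=4\partial_\rho\Phi/\Phi$ is harmonic. The density is therefore proportional to $\Box\Box\ln W$, where $W=\Phi+\Psi$. On $C$ the adjugate matrix has rank one, and $\Psi$ cuts out twice the divisor of $\hat s$. So $\Phi$ and $\Psi$ are coprime forms of consecutive degrees, and $W$ is irreducible.

The most singular term of $\Box\Box\ln W$ is
\begin{equation}
-\frac{6\,(\partial_\mu W\partial_\mu W)^2}{W^4}=-\frac{96\,(\partial_\rho W)^2\,(kW-\Psi)^2}{W^4},
\end{equation}
and $W$ does not divide the numerator. The action density thus determines $W$, which is monic in $\rho$. It therefore determines $\Phi$, $\Psi$, the curve $C$, the divisor of $\hat s$ and the line bundle $L$.

Suppose that $(P,s)$ and $(P',s')$ have the same action density. An isomorphism of their line bundles induces a matrix $g$ on sections, with $gs$ proportional to $s'$. By Eq.~(\ref{L}) it satisfies $gP=P'g$. Transposing shows that $g^Tg$ commutes with $P$, so it is a scalar, and we can rescale $g$ to be orthogonal. Then $\Psi=\Psi'$ gives $s'=\pm gs$. Hence the two data are $O(k)$ equivalent.

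We conclude that \emph{Eq.~(\ref{phi}) contains a family of gauge inequivalent self-dual fields of charge $k$ with}
\begin{equation}
k(k+1)+k-\binom k2=\frac{k(k+5)}2
\end{equation}
\emph{complex parameters}. This exceeds $8k-3$ for $k\geq11$.

\section{Extended YM $k$-instantons and the boundary of the moduli space}

In this section we prove the last column of Eq.~(\ref{table}). Since $\overline U_k$ is closed and invariant under the symmetries, it is enough to consider general solutions in normal form.

\subsection{The cone family}

In a general solution of the form in Eq.~(\ref{cone}), we can take $B$ diagonal with distinct eigenvalues and $a_1=cb_2$, where $c$ and all components of $b_2$ are nonzero. The deformation
\begin{equation}
(wB,\;wB'+\tau zB,\;za_1+wa_2,\;wb_2)
\end{equation}
solves Eq.~(\ref{adhm}) for every $\tau$. Let $\tau\neq0$.

If $w\neq0$, the first equation in Eq.~(\ref{sheaf}) makes $u$ a multiple of a basis vector, and $b^Tu=0$ gives $u=0$. If $w=0$ and $z\neq0$, the second equation makes $u$ a multiple of a basis vector, and $a^Tu=0$ gives $u=0$. So the deformed solution is a bundle. (It has a jumping line of order $k$; such bundles were studied in \cite{Rao}.) Letting $\tau\to0$, we conclude that \emph{$\cC_k$ lies on the boundary for every $k$}.

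\subsection{The null family}

Following \cite{Barth,MT}, we fix $(P,a)$ and regard Eq.~(\ref{adhm}) as the kernel $K$ of the linear map
\begin{equation}
\Lambda_{P,a}(R,b)=[P,R]+a\wedge b .
\end{equation}
Its domain has dimension $k(k+3)$ and its target has dimension $3\binom k2$. So $\dim K\geq k(9-k)/2$. For general $(P,a)$, the kernel also contains the four-dimensional space of pairs $(cP+\ell,\,c'a)$. We will show that for general $(P,a)$
\begin{equation}
\dim\mathrm{coker}\,\Lambda_{P,a}=\delta_k\equiv
\begin{cases}0,&k\leq8,\\ \tfrac12(k-1)(k-8),&k\geq8.\end{cases}\label{coker}
\end{equation}
This is equivalent to $\dim K=\max\{4,\,k(9-k)/2\}$. Eq.~(\ref{coker}) also holds trivially for $k=1$.

Consider the open set of pairs $(P,a)$ for which $C$ is smooth, $\hat a$ has simple zeros and $\dim K$ is minimal. Over it the spaces $K$ form a vector bundle. Let $\Gamma$ be the set of triples $(P,a,p)$ with $(P,a)$ in this open set, $p\in C$ and $\hat a(p)=0$. For fixed $(P,p)$, the equation $\hat a(p)=0$ is one nontrivial linear condition on $a$. Hence $\Gamma$ is open in a vector bundle over the irreducible variety of pairs $(P,p)$, and it is irreducible. Let $\Gamma'\subset\Gamma$ be the closed subset where $\hat b(p)=0$ for all $(R,b)\in K$.

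(1) Suppose $\Gamma'=\Gamma$. Then $\hat b/\hat a$ has no poles, so $b=c'a$ and $[P,R]=0$. By Eq.~(\ref{comm}), $\dim K=4$.

(2) Suppose $\Gamma'\neq\Gamma$. Then $\dim\Gamma'<\dim\Gamma=k(k+3)$, so no point of $\Gamma'$ lies over a general $(P,a)$. For a general element of $K$, the section $\hat b$ is nonzero at all zeros of $\hat a$. By Eq.~(\ref{crit}) this solution is a bundle. Thus the whole vector bundle of kernels lies in $\overline U_k$. Eq.~(\ref{tik}) now gives $k(k+3)+\dim K\leq D_k$, that is, $\dim K\leq k(9-k)/2$.

In either case $\dim K\leq\max\{4,k(9-k)/2\}$, which proves Eq.~(\ref{coker}).

For $2\leq k\leq7$ we have $\dim K\geq7$, so case (2) holds. Taking the zero element of $K$ shows that $(P,0,a,0)\in\overline U_k$. For $k\geq8$, Eq.~(\ref{dims}) gives $\dim\cN_k=D_k+\delta_k\geq D_k$, which is too large for $\cN_k$ to lie in the boundary. We conclude that \emph{$\cN_k$ lies on the boundary if and only if $k\leq7$}. For $k\geq8$ the vector bundle of kernels is an open subset of $Z_k$ contained in $\cN_k$, so $\cN_k$ is the irreducible component noted in \cite{MT}.

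\subsection{The 't Hooft family}

For $k\geq10$ we have
\begin{equation}
\dim\cH_k-D_k=\tfrac12(k^2-11k+12)>0,
\end{equation}
so $\cH_k$ does not lie on the boundary. For $k\leq9$ we study $Z_k$ near the points
\begin{equation}
m_0=(P,0,zs,ws),\label{m0}
\end{equation}
with $(P,s)$ general. We first calculate the tangent space, and then ask whether the nearby solutions are bundles.

\subsubsection{The tangent space}

The differential of Eq.~(\ref{adhm}) at $m_0$ is
\begin{equation}
(\dot P,\dot R,\dot a,\dot b)\mapsto[P,\dot R]+s\wedge(z\dot b-w\dot a).
\end{equation}
We choose the basis so that $s$ is proportional to the last basis vector. The second term then gives exactly the antisymmetric matrices of quadratic forms that are supported in the last row and column. Write
\begin{equation}
P=\begin{pmatrix}P'&q\\ q^T&*\end{pmatrix},\qquad
\dot R=\begin{pmatrix}R'&q'\\ q'^T&*\end{pmatrix}.
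\end{equation}
The upper left block of $[P,\dot R]$ is
\begin{equation}
[P',R']+q\wedge q'=\Lambda_{P',q}(R',q').
\end{equation}
This is the map of section V.B for charge $k-1$, at a general point $(P',q)$. The cokernel of the differential therefore has dimension $\delta_{k-1}$, and the kernel has dimension
\begin{equation}
D_k+\delta_{k-1}=\begin{cases}D_k,&k\leq9,\\ k^2+2k+9,&k\geq9.\end{cases}\label{tangent}
\end{equation}
In particular, for $k\leq9$ the variety $Z_k$ is smooth of dimension $D_k$ at $m_0$.

\subsubsection{Removing the sheaf points}

Let $k\geq2$ be arbitrary, and suppose that $Z_k$ is smooth of dimension $d$ at the general point $m_0$. We will show that either
\begin{equation}
m_0\in\overline U_k\quad\text{and}\quad d=D_k,\label{alt1}
\end{equation}
or
\begin{equation}
d\leq\begin{cases}k^2+3k+6,&k\leq4,\\ k^2+2k+8,&k\geq5.\end{cases}\label{alt2}
\end{equation}

Let $Z^0$ be the open set of smooth points of $Z_k$ at which $C$ is smooth and $\hat a$ has simple zeros. The pairs $(m,p)$ with $m\in Z^0$ and $\hat a(p)=0$ form an unramified covering of $Z^0$. At $m_0$ we have $\hat a=z\hat s$ and $\hat b=w\hat s$. So $\hat a$ has $\binom k2$ zeros that come from $\hat s$, and $k$ further zeros on the line $z=0$, at which $\hat b\neq0$.

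As in section V.B, the triples $(P,s,p)$ with $\hat s(p)=0$ form an irreducible variety. All of them therefore lie in one connected component $\Gamma_1$ of the covering. Take a small connected neighborhood $\Omega\subset Z^0$ of $m_0$ over which the covering splits into sheets. The $\binom k2$ sheets through the zeros of $\hat s$ belong to $\Gamma_1$. On the other $k$ sheets $\hat b(p)\neq0$, if $\Omega$ is small enough.

(1) Suppose $\hat b(p)$ is not identically zero on $\Gamma_1$. Since $\Gamma_1$ is a connected complex manifold, $\hat b(p)$ is not identically zero on any of its sheets. By Eq.~(\ref{crit}) the bundles are dense in $\Omega$. Together with Eq.~(\ref{tik}), this gives Eq.~(\ref{alt1}).

(2) Suppose $\hat b(p)$ is identically zero on $\Gamma_1$. Then for every solution in $\Omega$, the function $\psi=\hat b/\hat a$ on $C$ has exactly $k$ poles, all of them simple. We count the parameters in such solutions. By Eq.~(\ref{comm}), the pencil $R$ has at most three parameters once $P,a,b$ are given.

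For $k=2,3,4$, the curve has genus $0,1,3$. By the Riemann-Roch theorem, the functions with at most simple poles at $k$ given points form a space of dimension at most $3$. Given $(P,a)$, there are finitely many choices for the poles. Hence $d\leq k(k+3)+3+3$.

For $k\geq5$ the $k$ poles are collinear. This fact is classical, and we recall its proof. If they are not collinear, then $k-3$ lines suffice to cover all the poles but one while avoiding that one. Indeed, if some line contains at least three poles, we use that line, omit a pole that is not on it, and use one line for each remaining pole. If no three poles are collinear, we omit one pole, use two lines through two disjoint pairs, and use one line for each of the other $k-5$ poles. Since the canonical bundle of $C$ is $\cO_C(k-3)$, these lines define a holomorphic differential. Its product with $\psi$ has a single simple pole, which contradicts the residue theorem.

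So the poles are the intersection of $C$ with a line $\ell_1=0$. Then $\ell_1\psi$ is a section of $\cO_C(1)$, and $\hat a/\ell_1$ is a section of $L$. This gives
\begin{equation}
\hat a=\ell_1\hat s',\qquad\hat b=\ell_2\hat s',\label{factor}
\end{equation}
with a vector $s'$ and linear forms $\ell_1,\ell_2$ in $\xi,z,w$. For fixed $P$ these have $k+5$ parameters, so $d\leq k(k+1)+(k+5)+3$. This completes the proof of the alternative.

We now apply it for $k\leq9$, where $d=D_k$. For $k=2,3,4$ we have $D_k=17,27,38$, while the bounds in Eq.~(\ref{alt2}) are $16,24,34$. For $5\leq k\leq9$,
\begin{equation}
D_k-(k^2+2k+8)=-\tfrac12(k^2-11k+16)>0 .
\end{equation}
So Eq.~(\ref{alt2}) fails and Eq.~(\ref{alt1}) holds. We conclude that \emph{$\cH_k$ lies on the boundary if and only if $k\leq9$}.

\subsection{New components of the space of ADHM data}

\subsubsection{The component that contains $\cH_k$}

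The solutions of the form in Eq.~(\ref{factor}) can be written explicitly. Put $\ell_i=l_i-c_i\xi$, where $l_i$ is linear in $z,w$, and take
\begin{equation}
a=(l_1+c_1P)s,\qquad b=(l_2+c_2P)s,\qquad R=(c_2l_1-c_1l_2)\,ss^T+cP+\ell.\label{big}
\end{equation}
We have $a\wedge b=(c_2l_1-c_1l_2)\,s\wedge Ps$ and $[P,ss^T]=-s\wedge Ps$, so Eq.~(\ref{adhm}) holds.

Let $\widetilde\cH_k$ be the closure of this family. It is irreducible, and it contains $\cH_k$. In a general member, the common zeros of $\hat a$ and $\hat b$ determine $s$ up to scale, and then $\ell_1,\ell_2,c,\ell$ are determined. Hence
\begin{equation}
\dim\widetilde\cH_k=k^2+2k+8 .
\end{equation}

Let $k\geq10$, and suppose that $\widetilde\cH_k$ lies in an irreducible subvariety of $Z_k$ of larger dimension. By Eq.~(\ref{tangent}), $Z_k$ is then smooth of dimension $d=k^2+2k+9$ at the general point $m_0$. This value is larger than $D_k$, so it violates both Eq.~(\ref{alt1}) and Eq.~(\ref{alt2}).

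We conclude that \emph{for every $k\geq10$, $\widetilde\cH_k$ is an irreducible component of $Z_k$}. Its dimension lies strictly between $D_k$ and $\dim\cN_k$, so it is different from the components described in \cite{MT}.

\subsubsection{The number of components}

Let $8\leq j<k/2$. Consider block diagonal data whose blocks belong to $\cN_j$ and $\cN_{k-j}$, with the same linear relation between $a$ and $b$ in both blocks. They satisfy $[P,R]=0$ and $a\wedge b=0$. They form an irreducible family of dimension $\dim\cN_j+\dim\cN_{k-j}-1$.

For a general member, $P+R$ has distinct eigenvalues at a general $(z,w)$. The splitting into blocks is thus determined up to finitely many choices, and the action of $SO(k)$ adds $j(k-j)$ dimensions. Since $D_j+D_{k-j}+j(k-j)=D_k$, we obtain an irreducible family of dimension
\begin{equation}
D_k+\Delta_j-1,\qquad\Delta_j\equiv\delta_j+\delta_{k-j}.
\end{equation}

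This family contains the point $(P_1\oplus0,\,0\oplus R_2,\,a,\,0)$ with general $P_1,R_2,a$. We calculate the differential of Eq.~(\ref{adhm}) there. Up to a change of sign of the variables, its diagonal blocks are the maps $\Lambda$ of charges $j$ and $k-j$. The off-diagonal variables enter only the off-diagonal block, through
\begin{equation}
(\dot P_{12},\dot R_{12})\mapsto P_1\dot R_{12}+\dot P_{12}R_2 .\label{off}
\end{equation}
On the kernel of this map we have $\dot R_{12}R_2^{-1}=-P_1^{-1}\dot P_{12}$. This matrix has no pole on $CP^1$, because $\det P_1$ and $\det R_2$ have no common zero, so it is constant. The kernel thus has dimension $j(k-j)$. The domain and the target have dimensions $4j(k-j)$ and $3j(k-j)$, so the map is onto. Hence the tangent space at this point has dimension $D_k+\Delta_j$.

Any component of $Z_k$ that contains the family therefore has dimension $D_k+\Delta_j-1$ or $D_k+\Delta_j$. We have $\Delta_j\geq\delta_9=4$, and for $j+1<k/2$
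\begin{equation}
\Delta_j-\Delta_{j+1}=k-2j-1\geq2 .
\end{equation}
So different values of $j$ give different dimensions. We conclude that \emph{for $k\geq17$, $Z_k$ has at least $\lceil k/2\rceil-8$ irreducible components whose dimensions are pairwise different and larger than $D_k$}.

Finally, no family can have many more moduli than the extended ones. The $z^2$ and $w^2$ terms of Eq.~(\ref{adhm}) involve disjoint sets of variables. By Eq.~(\ref{fibre}), each has a solution set of dimension $4k+\binom k2$. Together with Eq.~(\ref{dims}), this gives
\begin{equation}
\frac{k(k+7)}2+4\;\leq\;\dim Z_k-\binom k2\;\leq\;\frac{k(k+15)}2 .
\end{equation}
The growth $k^2/2$ of the moduli of $\cN_k$ and $\cH_k$ is therefore the largest possible to leading order.

\section{Conclusion}

We have classified, for every topological charge $k\geq2$, the complex YM instantons with $\det=0$ in every basis. They form three irreducible families and are all sheaves. They include every solution with a point of rank$\,\beta=0$, and they realize every rank below $k$. Bundles with $\det=0$ in one particular basis also exist for all $k$. The existence expected in \cite{LLT} is thus established.

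The strongly extended solutions are all limits of bundles if and only if $k\leq7$. The cone family stays on the boundary for all $k$. A general member of the null family leaves it at $k=8$, and a general member of the 't Hooft family leaves it at $k=10$. From $k=10$ on, the 't Hooft family lies in a new component of the space of ADHM data, and its gauge fields are given by Eq.~(\ref{phi}). The number $16k-6$ of real parameters therefore describes the bundles, but not all the solutions of the biquaternion ADHM equations.

Two questions remain open. We do not know whether every solution with $k\leq7$, extended or not, is a limit of bundles. We also have only a lower bound on the number of components of $Z_k$ for large $k$, and not a complete list.

\begin{thebibliography}{99}
\bibitem{Ann} S.-H. Lai, J.-C. Lee and I-H. Tsai, Biquaternions and ADHM construction of non-compact $SL(2,C)$ Yang-Mills instantons, Annals Phys. \textbf{361}, 14 (2015).
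\bibitem{ADHM} M. F. Atiyah, V. G. Drinfeld, N. J. Hitchin and Yu. I. Manin, Construction of instantons, Phys. Lett. A \textbf{65}, 185 (1978).
\bibitem{CSW} N. H. Christ, E. J. Weinberg and N. K. Stanton, General self-dual Yang-Mills solutions, Phys. Rev. D \textbf{18}, 2013 (1978).
\bibitem{FJ} I. B. Frenkel and M. Jardim, Complex ADHM equations and sheaves on $\mathbb P^3$, J. Algebra \textbf{319}, 2913 (2008).
\bibitem{Ann2} S.-H. Lai, J.-C. Lee and I-H. Tsai, Yang-Mills instanton sheaves, arXiv:1603.02860.
\bibitem{Ann3} S.-H. Lai, J.-C. Lee and I-H. Tsai, Yang-Mills instanton sheaves with higher topological charges, arXiv:1610.07049.
\bibitem{Ann4} S.-H. Lai, J.-C. Lee and I-H. Tsai, Sheaf lines of Yang-Mills instanton sheaves, arXiv:1708.02853.
\bibitem{LLT} S.-H. Lai, J.-C. Lee and I-H. Tsai, Extended complex Yang-Mills instanton sheaves, arXiv:1807.11763.
\bibitem{Barth} W. Barth, Irreducibility of the space of mathematical instanton bundles with rank 2 and $c_2=4$, Math. Ann. \textbf{258}, 81 (1981).
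\bibitem{Tyurin} A. N. Tyurin, The structure of the variety of pairs of commuting pencils of symmetric matrices, Math. USSR-Izv. \textbf{20}, 391 (1983).
\bibitem{MT} D. Markushevich and A. Tikhomirov, Unirationality of instanton moduli space for small charges, arXiv:2412.02363.
\bibitem{Perrin} N. Perrin, Deux composantes du bord de $I_3$, arXiv:math/9901011.
\bibitem{JMT} M. Jardim, D. Markushevich and A. S. Tikhomirov, New divisors in the boundary of the instanton moduli space, arXiv:1501.00736.
\bibitem{JMaT} M. Jardim, M. Maican and A. S. Tikhomirov, Moduli spaces of rank 2 instanton sheaves on the projective space, arXiv:1702.06553.
\bibitem{T1} A. S. Tikhomirov, Moduli of mathematical instanton vector bundles with odd $c_2$ on projective space, Izv. Math. \textbf{76}, 991 (2012).
\bibitem{T2} A. S. Tikhomirov, Moduli of mathematical instanton vector bundles with even $c_2$ on projective space, Izv. Math. \textbf{77}, 1195 (2013).
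\bibitem{JV} M. Jardim and M. Verbitsky, Trihyperk\"ahler reduction and instanton bundles on $\mathbb{CP}^3$, Compos. Math. \textbf{150}, 1836 (2014).
\bibitem{BPV} J. P. Brennan, M. V. Pinto and W. V. Vasconcelos, The Jacobian module of a Lie algebra, Trans. Amer. Math. Soc. \textbf{321}, 183 (1990).
\bibitem{Pan} D. I. Panyushev, The Jacobian modules of a representation of a Lie algebra and geometry of commuting varieties, Compos. Math. \textbf{94}, 181 (1994).
\bibitem{Barth77} W. Barth, Moduli of vector bundles on the projective plane, Invent. Math. \textbf{42}, 63 (1977).
\bibitem{CF} E. Corrigan and D. B. Fairlie, Scalar field theory and exact solutions to a classical $SU(2)$ gauge theory, Phys. Lett. B \textbf{67}, 69 (1977); G. 't Hooft, unpublished.
\bibitem{JNR} R. Jackiw, C. Nohl and C. Rebbi, Conformal properties of pseudoparticle configurations, Phys. Rev. D \textbf{15}, 1642 (1977).
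\bibitem{Rao} A. P. Rao, Mathematical instantons with maximal order jumping lines, Pacific J. Math. \textbf{178}, 331 (1997).
\end{thebibliography}

\end{document}
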